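\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sep}{{\rm sep}}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\begin{document}

\title[$\delbar$ cohomology of the complement of a flat hypersurface]
{$\delbar$ cohomology of the complement of a hypersurface with unitary flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a non-singular hypersurface of a compact K\"ahler manifold $X$ whose normal bundle is unitary flat and non-torsion. For every $q$, we give a necessary and sufficient condition for $H^q(X\setminus Y, \cO)$ to be Hausdorff. This extends a theorem of Koike on $H^1$ for semi-positive anticanonical curves in surfaces. We also treat singular divisors when $q=1$, and settle both parts of a question of Takayama on the Hodge decomposition.
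\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $m+1\geq 2$ and $Y\subset X$ a non-empty non-singular hypersurface. We assume that each connected component $Y_\nu$ of $Y$ is K\"ahler, and that its normal bundle $N_\nu$ is unitary flat: i.e. the real first Chern class of $N_\nu$ vanishes. We study the $\delbar$ cohomology groups of $M:=X\setminus Y$, with the quotient topology induced by the $C^\infty$ topology on forms. Such a group $H$ is {\it of non-Hausdorff type} if it is infinite dimensional and not Hausdorff. We write $H_{\sep}:=H/\overline{\{0\}}$.

Kazama \cite{Ka} discovered that the $\delbar$ cohomology of a toroidal group is either finite dimensional or of non-Hausdorff type, depending on an arithmetic condition. Koike \cite[Theorem 1.1]{Ko} found the same dichotomy when $X$ is a surface, $K_X^{-1}=[Y]$ is semi-positive, and every $N_\nu$ is non-torsion. Namely, $\dim H^1(M, \cO_M)=\dim H^1(X, \cO_X)$ if there are $\ve, \delta>0$ such that
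\begin{equation}\label{eq:koike}
d(\mathbb{I}_{Y_\nu}, N_\nu^n)>\ve\delta^n\qquad\text{for all $\nu$ and all $n\geq 1$},
\end{equation}
and $H^1(M, \cO_M)$ is of non-Hausdorff type otherwise. Here $\mathbb{I}_{Y_\nu}$ is the trivial bundle. We identify a unitary flat line bundle $L$ with its monodromy $\rho_L$, and use the distance $d(L, L'):=\max_\gamma|\rho_L(\gamma)-\rho_{L'}(\gamma)|$, where $\gamma$ runs over a fixed finite set of generators of the fundamental group.

Semi-positivity is used in \cite{Ko} to ensure that $[Y]$ is unitary flat on a neighborhood of $Y$. Chen--Filip--Sun--Tosatti--Zhang \cite[Theorem 1.1]{CFSTZ} have since proved this flatness for all non-singular anticanonical curves with self-intersection zero, so semi-positivity can be dropped from Koike's theorem. Koike--Takakura \cite[Corollary 1.2]{KT} proved it for every connected $Y$ of infinite Ueda type in a compact K\"ahler manifold. These results concern the line bundle $[Y]$ only. A holomorphic tubular neighborhood, which is used in \cite{Ko} to compute the cohomology under (\ref{eq:koike}), does not exist in general.

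Our purpose is to find the criterion in every dimension and degree, with no assumption on $K_X$. Condition (\ref{eq:koike}) is not the right one for $q\geq2$ (Example \ref{eg:product}). For a unitary flat line bundle $L$ on $Y_\nu$, set
\[
r_q(L):=\sum_{i=0}^{q-1}(-1)^{q-1-i}\dim H^i(Y_\nu, L),\qquad
d_q(L):=\inf\{d(L, L')\mid r_q(L')>r_q(L)\},
\]
where $L'$ is unitary flat and $\inf\emptyset:=1$. Consider the following condition:
\begin{description}
\item[$({\rm C})_q$] There are $\ve, \delta>0$ such that $d_q(N_\nu^n)>\ve\delta^n$ for all $\nu$ and all $n\geq 1$.
\end{description}
If every $N_\nu$ is non-torsion, then $({\rm C})_1$ is exactly (\ref{eq:koike}).

\begin{theorem}\label{thm:main}
Assume that $[Y]$ is unitary flat on a neighborhood of $Y$. Then the following holds for every $q\geq 0$: \\
$(i)$ $H^q(M, \cO_M)$ is Hausdorff if $({\rm C})_q$ holds, and is of non-Hausdorff type otherwise. \\
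$(ii)$ $H^q(M, \cO_M)_{\sep}$ is finite dimensional if and only if $H^q(Y_\nu, N_\nu^n)=0$ for all $\nu$ and all sufficiently large $n$.
\end{theorem}

Here $X$ need not be K\"ahler and $N_\nu$ may be torsion. In the K\"ahler and non-torsion case, no assumption on the neighborhood is needed.

\begin{theorem}\label{thm:general}
Assume that $X$ is K\"ahler and that every $N_\nu$ is non-torsion. Then, for every $q$, the group $H^q(M, \cO_M)$ is of non-Hausdorff type if $H^0(M, \cO_M)=\C$ and $({\rm C})_q$ fails. It is Hausdorff in all other cases.
\end{theorem}

Neither the flatness in Theorem \ref{thm:main} nor the non-torsion assumption in Theorem \ref{thm:general} can be removed (Example \ref{eg:torsion}). For anticanonical divisors we obtain all the Dolbeault groups under (\ref{eq:koike}).

\begin{corollary}\label{cor:CY}
Assume that each $Y_\nu$ has vanishing real first Chern class, as is the case when $K_X^{-1}=[Y]$, and that every $N_\nu$ is non-torsion. Assume also that $X$ is K\"ahler or that $[Y]$ is unitary flat near $Y$. If $(\ref{eq:koike})$ holds, then the restriction
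\[
H^q(X, \Omega_X^p(\log Y))\to H^q(M, \Omega_M^p)
\]
is bijective for all $p$ and $q$. Otherwise $H^1(M, \cO_M)$ is of non-Hausdorff type.
\end{corollary}

Koike's theorem is contained in the case $m=1$, $(p, q)=(0, 1)$. In degree one we can also allow arbitrary singularities and multiplicities.

\begin{theorem}\label{thm:singular}
Let $X$ be K\"ahler and $D\neq 0$ an effective divisor with connected support $|D|$. Assume that $[D]$ is unitary flat near $|D|$, with non-torsion monodromy $\rho\colon\pi_1(|D|)\to {\rm U}(1)$. Then $H^1(X\setminus |D|, \cO)$ is Hausdorff if there are $\ve, \delta>0$ with $d(1, \rho^n)>\ve\delta^n$ for all $n\geq 1$, and is of non-Hausdorff type otherwise.
\end{theorem}

We apply this to anticanonical cycles of rational curves in Corollary \ref{cor:cycle}. We have no criterion for singular divisors in higher degrees. In Proposition \ref{prop:takayama} we answer Takayama's question \cite[Question 7.4]{Ko} on the blow-up of $\mathbb{P}^2$ at nine points. The Hodge numbers of $M$ always add up to its Betti numbers under (\ref{eq:koike}), while the analogous equality for the groups $H^q(M, \Omega^p_M)_{\sep}$ can fail without (\ref{eq:koike}).

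As in \cite{Ko}, we localize the problem near $Y$ and use Laurent expansions. The main new step is Proposition \ref{prop:linearization}: the $\delbar$ complex of principal parts along $Y$ is topologically isomorphic to the one for the normal bundle, even when the neighborhood itself is not linearizable. Its analytic input is that $\del\delbar^*G$, where $G$ is the Green operator, is bounded independently of the flat coefficient bundle. This bound and the identity (\ref{eq:conj}) below are familiar from deformation theory \cite{LRY}. A bound of this kind and a family of holomorphic transversal discs are also used in \cite{CFSTZ} to avoid small divisors.

In \S 2 we collect preliminaries, and in \S 3 we study the complex of principal parts. Theorem \ref{thm:main} and Corollary \ref{cor:CY} are proved in \S 4, Theorem \ref{thm:general} in \S 5, and Theorem \ref{thm:singular} in \S 6. Examples and applications are given in \S 7.

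\section{Preliminaries}

\subsection{Complexes of Fr\'echet spaces}

\begin{lemma}\label{lem:frechet}
Let $\phi\colon K\to K'$ be a continuous morphism of complexes of Fr\'echet spaces. \\
$(i)$ $H^q(K)$ is either Hausdorff or of non-Hausdorff type. \\
$(ii)$ Assume that $\phi_*\colon H^q(K)\to H^q(K')$ has finite dimensional kernel and cokernel. Then $H^q(K)$ is Hausdorff if and only if $H^q(K')$ is, and $H^q(K)_{\sep}$ is finite dimensional if and only if $H^q(K')_{\sep}$ is.
\end{lemma}

\begin{proof}
Let $O$ and $O'$ be the closures of zero in $H^q(K)$ and $H^q(K')$. By the open mapping theorem, if a continuous linear map of Fr\'echet spaces has image of finite codimension, then the image is closed and the map is open onto it. Applied to $K^{q-1}\to \overline{B^q(K)}$, this shows that $O=0$ if $\dim O<\infty$. This proves $(i)$.

For $(ii)$, apply the same fact to $Z^q(K)\oplus K'^{q-1}\to Z^q(K')$, $(z, b)\mapsto \phi z+db$. We see that $\phi_*$ has closed image and is open onto it. Hence $\phi_*^{-1}(O')=\overline{{\rm Ker}\,\phi_*}=O+{\rm Ker}\,\phi_*$, and $O\to O'$ is surjective with finite dimensional kernel. Both assertions follow.
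\end{proof}

\subsection{Configuration and notation for a flat neighborhood}\label{section:config}

From here to the end of \S 3, $Y$ is a connected compact K\"ahler hypersurface with normal bundle $N$, and $[Y]$ is unitary flat near $Y$. Thus $Y$ is covered by finitely many charts $(z_j, w_j)$ with $Y=\{w_j=0\}$ and $w_j=t_{jk}w_k$, where $t_{jk}\in{\rm U}(1)$. We also write $w_j$ for the corresponding fiber coordinate of $\pi\colon N\to Y$. Let $\cF$ be the foliation $dw_j=0$, and $\Omega^p_\cF$ the sheaf of holomorphic $p$-forms along its leaves.

Take a partition of unity $\{\rho_k\}$ on $Y$ subordinate to the charts. For a point $y\in Y$ in the $j$-th chart, the vector field $\sum_k\rho_k(y)t_{jk}^{-1}\del/\del w_k$ is holomorphic near $y$, and $dw_j$ takes the value $1$ on it. Send $(y, w_j)\in N$ to the image of $y$ under the flow of this field at time $w_j$. This map is independent of $j$ and is a diffeomorphism near the zero section. It preserves $w_j$ and is holomorphic on each fiber.

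After rescaling, we thereby identify a neighborhood $V$ of $Y$ with $\{|w|<1\}\subset N$, all data being defined near $\overline V$. Set $V^*:=V\setminus Y$. Let $z$ be local coordinates of $Y$, pulled back by $\pi$. Then $X$ has local holomorphic coordinates $(\zeta, w)$, where $\zeta(z, w)$ is smooth, holomorphic in $w$, and $\zeta(z, 0)=z$.

We call smooth sections of $\pi^*\Lambda^{p, q}T^*_Y$ {\it horizontal forms}. On them, $\del$ and $\delbar$ denote differentiation in $z$ with $w$ fixed. We write $\delbar_X$ for the Dolbeault operator of $X$. There is a unique horizontal $(0, 1)$-form $\mu=\sum\mu^a\otimes\del/\del z^a$ such that the contraction $\iota:=\sum\mu^a\wedge(\del/\del z^a\,\lrcorner\ \cdot\,)$ satisfies $\delbar\zeta=\iota\del\zeta$. By the chain rule, $\mu$ is globally defined. It is holomorphic in $w$ and vanishes at $w=0$. Set
\[
\delbar_\mu:=\delbar+\del\iota-\iota\del .
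\]
For $U=V$ or $V^*$, let $S^{p, q}(U)$ be the space of horizontal $(p, q)$-forms on $U$ which are holomorphic in $w$.

\begin{lemma}\label{lem:model}
On horizontal forms,
\begin{equation}\label{eq:conj}
e^{-\iota}(\del+\delbar)e^{\iota}=\del+\delbar_\mu .
\end{equation}
Moreover, $(S^{p, \bullet}(U), \delbar_\mu)$ is a quasi-isomorphic subcomplex of the Dolbeault complex of $\Omega^p_\cF$ on $U$.
\end{lemma}

\begin{proof}
As $\iota$ is a nilpotent derivation of degree zero, both sides of (\ref{eq:conj}) are derivations of degree one. They agree on functions and kill $d\overline z^b$. They also kill $\del\zeta^a$, because $e^\iota\del\zeta^a=(\del+\delbar)\zeta^a$ and $\delbar_\mu\del\zeta^a=-\del\delbar_\mu\zeta^a=0$. These elements generate the horizontal forms locally, so (\ref{eq:conj}) holds.

Write $\mu^a=\sum\mu^a_b\,d\overline z^b$. The fields $\del/\del\overline z^b-\sum\mu^a_b\,\del/\del z^a$ and $\del/\del\overline w$ kill $\zeta$ and $w$. Hence they form a frame of $T^{0, 1}_X$, with dual frame $\delbar_X\overline z^b$, $d\overline w$. Identify $\delbar_X\overline z^b$ with $d\overline z^b$, and the frame $d\zeta^a$ of $\Omega^1_\cF$ with $\del\zeta^a$. Then the Dolbeault operator of $\Omega^p_\cF$ becomes $\delbar_\mu+d\overline w\wedge\del/\del\overline w$. The equation $\del u/\del\overline w=g$ is solvable with smooth parameters on a disc and on a punctured disc, and solutions are patched by a partition of unity on $Y$. This gives the second assertion.
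\end{proof}

\subsection{Ueda type estimates in all degrees}

Fix a K\"ahler metric on $Y$. For a unitary flat line bundle $L$, let $\Delta$ be the $\delbar$-Laplacian on the space $A^{p, q}(Y, L)$ of smooth forms, and put $\|u\|_s:=\|(1+\Delta)^su\|_{L^2}$ for integers $s\geq 0$. In flat unitary frames $\Delta$ does not depend on $L$. By interior elliptic estimates, $\|\cdot\|_s$ is therefore equivalent to the sum of the local Sobolev norms of order $2s$, with constants independent of $L$.

Let $\lambda_{p, q}(L)$ be the minimum of $1$ and the eigenvalues of $\Delta$ on $\delbar A^{p, q-1}(Y, L)$. Define $r_{p, q}$ and $d_{p, q}$ like $r_q$ and $d_q$, using $H^i(Y, \Omega^p_Y\otimes L)$ in place of $H^i(Y, L)$. For $(p, q)=(0, 1)$, the lower bound below is a weak form of Ueda's lemma (\cite[Lemma 4]{U}, \cite{HK}).

\begin{lemma}\label{lem:ueda}
There are $A, a>0$ such that, for all unitary flat $L$,
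\[
A^{-1}d_{p, q}(L)^a\leq \lambda_{p, q}(L)\leq A\,d_{p, q}(L)^2 .
\]
\end{lemma}

\begin{proof}
By compactness we may work near a fixed $L_0$. A bi-Lipschitz chart at $L_0$ is given by $L_v=(L_0, \nabla+v-\overline v)$, where $v$ lies in a small ball $B$ of harmonic $(0, 1)$-forms. The Dolbeault operator of $L_v$ is $\delbar+v\wedge$. Fix $c\in(0, 1)$ below all positive eigenvalues for $L_0$. Let $E^i_v\subset A^{p, i}(Y, L_v)$ be the sum of the eigenspaces with eigenvalues less than $c$. For $B$ small, $E^i$ is a real analytic bundle of rank $\dim H^i(Y, \Omega_Y^p\otimes L_0)$, and the subcomplex $E_v^\bullet$ computes $H^\bullet(Y, \Omega^p_Y\otimes L_v)$.

Let $Q(v)$ be the matrix of $E^{q-1}_v\to E^q_v$ in real analytic orthonormal frames. Counting dimensions gives
\[
k:={\rm rank}\,Q(v)=r_{p, q}(L_0)-r_{p, q}(L_v).
\]
Let $v\in\frac12B$. If $k=0$, then $\lambda_{p, q}(L_v)$ and $d_{p, q}(L_v)$ both lie between positive constants. If $k>0$, then $\lambda_{p, q}(L_v)=\sigma_k(v)^2$, where $\sigma_k$ is the $k$-th largest singular value of $Q$. Moreover $d_{p, q}(L_v)$ is comparable to the distance from $v$ to $Z_k:=\{{\rm rank}\,Q<k\}\ni 0$. The upper bound holds because $\sigma_k$ is Lipschitz and vanishes on $Z_k$. The real analytic function $\|\Lambda^kQ\|^2$ has zero set $Z_k$ and is $O(\sigma_k^2)$, so the lower bound follows from the \L ojasiewicz inequality.
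\end{proof}

\section{The complex of principal parts}

Set $P^{p, q}:=S^{p, q}(V^*)/S^{p, q}(V)$. By Laurent expansion, this is the Fr\'echet space of series
\[
\sum_{n\geq 1}u_nw^{-n},\qquad u_n\in A^{p, q}(Y, N^n),\qquad \sum_n\|u_n\|_sR^n<\infty\ \text{ for all } s, R.
\]
The operators $\del$, $\delbar$ and $\iota$ act on $P:=\bigoplus P^{p, q}$, and (\ref{eq:conj}) holds there. Note that $\delbar$ acts on each coefficient separately, while $\delbar_\mu$ does not.

\begin{proposition}\label{prop:linearization}
For each $p$, the complexes of Fr\'echet spaces $(P^{p, \bullet}, \delbar_\mu)$ and $(P^{p, \bullet}, \delbar)$ are isomorphic.
\end{proposition}

\begin{proof}
Let $\mathcal{R}$ be the set of operators $A$ which preserve total degree and have the form
\[
A(u_nw^{-n})=\sum_{0\leq k<n}(A_{k, n}u_n)w^{k-n},\qquad \|A_{k, n}u\|_s\leq c_s^{k+1}\|u\|_s,
\]
with constants $c_s\geq 1$ independent of $k$ and $n$. Such an operator is bounded for the norm $\sum\|u_n\|_sR^n$ whenever $R\geq 2c_s$, so it is continuous on $P$. The set $\mathcal{R}$ is an algebra, and the operators with all $A_{0, n}=0$ form a two-sided ideal $\mathfrak{m}$. For $A\in\mathfrak{m}$, the part of $\sum_l(-A)^l$ which lowers the pole order by $k$ has norm at most $(2c_s^2)^k$. Hence $1+A$ is invertible in $\mathcal{R}$. Cauchy's estimates for the Taylor coefficients of $\mu$ show that $\iota\in\mathfrak{m}$.

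Let $T:=\del\delbar^*G$ act on each coefficient, where $G$ is the Green operator of $N^n$. It has bidegree $(1, -1)$. By the K\"ahler identities, $\Delta$ is also the $\del$-Laplacian. Thus $T$ commutes with $\Delta$, and $\|Tu\|_s\leq\|u\|_s$ for every $n$. So $T\in\mathcal{R}$. Since harmonic forms are $\del$-closed, we have $T\delbar-\delbar T=\del\Delta G=\del$. Together with $\del T=0$, this gives $(\del+\delbar)(1+T)=(1+T)\delbar$. By (\ref{eq:conj}), the operator $U:=e^{-\iota}(1+T)\in\mathcal{R}$ satisfies
\begin{equation}\label{eq:U}
(\del+\delbar_\mu)U=U\delbar .
\end{equation}

Regard operators as block matrices for $P=\bigoplus_{p=0}^mP^{p, \bullet}$, so that blocks below the diagonal raise $p$. Modulo $\mathfrak{m}$, the matrix $U$ equals the lower unitriangular matrix $1+T$. Its first diagonal block is therefore invertible, and the Schur complement of this block is again lower unitriangular modulo $\mathfrak{m}$. Gaussian elimination thus gives a factorization $U=U_+U_0U_-$ into invertible elements of $\mathcal{R}$, with $U_+$ lower unitriangular, $U_0$ diagonal, and $U_-$ upper unitriangular. Now (\ref{eq:U}) reads
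\[
U_+^{-1}(\del+\delbar_\mu)U_+\,U_0=U_0\,U_-\delbar U_-^{-1}.
\]
All factors on the left are lower triangular, and all factors on the right are upper triangular. Comparing diagonal blocks, we obtain $\delbar_\mu U_0=U_0\delbar$. As $U_0$ preserves $p$ and the total degree, it is the required isomorphism.
\end{proof}

\begin{proposition}\label{prop:local}
Let $H:=H^q(P^{p, \bullet}, \delbar_\mu)$. \\
$(i)$ $H_{\sep}$ is isomorphic to the space of series in $P^{p, q}$ with harmonic coefficients. \\
$(ii)$ $H$ is Hausdorff if and only if there are $\ve, \delta>0$ with $d_{p, q}(N^n)>\ve\delta^n$ for all $n\geq 1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:linearization} we may replace $\delbar_\mu$ by $\delbar$. The Hodge projections are continuous on $P$. So the space of cocycles is the topological direct sum of the space in $(i)$ and the space $B'$ of series with $\delbar$-exact coefficients. Truncation shows that $B'$ is the closure of $\delbar P^{p, q-1}$. This proves $(i)$.

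Put $\lambda_n:=\lambda_{p, q}(N^n)$. By Lemma \ref{lem:ueda}, the condition in $(ii)$ means that $\inf_n\lambda_n^{1/n}>0$. If it holds and $u\in B'$, then $\|\delbar^*Gu_n\|_s\leq\lambda_n^{-1/2}\|u_n\|_s$. Hence $\sum(\delbar^*Gu_n)w^{-n}$ is a primitive of $u$ in $P$.

Otherwise, take $n_1<n_2<\cdots$ with $\lambda_{n_i}<1$ and $\lambda_{n_i}^{1/n_i}\to 0$. Let $e_i$ be an exact eigenform of $L^2$ norm one with eigenvalue $\lambda_{n_i}$. Then $u:=\sum\lambda_{n_i}^{1/2}e_iw^{-n_i}$ belongs to $B'$. If $\delbar v=u$, then
\[
\lambda_{n_i}^{1/2}=\langle v_{n_i}, \delbar^*e_i\rangle\leq\lambda_{n_i}^{1/2}\|v_{n_i}\|_0
\]
for all $i$, which is impossible for $v\in P$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:CY}}

Let $V$ now be the union of disjoint neighborhoods of the $Y_\nu$ as in \S \ref{section:config}, and $P$ the direct sum of the corresponding complexes.

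\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A(\cdot)$ for the Dolbeault complex of $\cO$, and $S(\cdot):=S^{0, \bullet}(\cdot)$. Let $K\subset A(M)$ be the subcomplex of forms whose restriction to $V^*$ lies in $A(V)+S(V^*)$. If $\chi\in C_0^\infty(V)$ equals $1$ near $Y$, then $K=A(X)\oplus\chi P^{0, \bullet}$. Give $K$ the Fr\'echet topology of this direct sum. The inclusion $K\to A(M)$ is continuous, and the differential of $K$ is continuous by the closed graph theorem.

Using $\chi$, we see that $A(M)/K\cong A(V^*)/(A(V)+S(V^*))$. Since $A(V)\cap S(V^*)=S(V)$, this is the cokernel of an injection $A(V)/S(V)\to A(V^*)/S(V^*)$. Both of these complexes are acyclic by Lemma \ref{lem:model}. Hence $K\to A(M)$ is a quasi-isomorphism.

On the other hand, the sequence
\[
0\to A(X)\to K\to (P^{0, \bullet}, \delbar_\mu)\to 0
\]
is exact, and $A(X)$ has finite dimensional cohomology. So Lemma \ref{lem:frechet} applies to both $K\to A(M)$ and $K\to P^{0, \bullet}$, and the theorem follows from Proposition \ref{prop:local}.
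\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CY}]
A finite \'etale cover of $Y_\nu$ is the product of a torus and a simply connected manifold \cite{Be1}. A non-trivial local system of rank one on this product has no cohomology. By the Hodge decomposition, there is therefore an integer $e\geq1$ such that $H^q(Y_\nu, \Omega^p_{Y_\nu}\otimes L)=0$ for all $p, q$ and all unitary flat $L$ with $L^e\neq\mathbb{I}_{Y_\nu}$. In particular the Ueda classes, which lie in $H^1(Y_\nu, N_\nu^{-n})$, all vanish. When $X$ is K\"ahler, $[Y]$ is thus unitary flat near $Y$ by \cite[Corollary 1.2]{KT}. The last assertion now follows from Theorem \ref{thm:main}.

Assume (\ref{eq:koike}). The vanishing above gives
\[
d_{p, q}(N_\nu^n)\geq\min\{1,\ d(\mathbb{I}_{Y_\nu}, N_\nu^{en})/e\}.
\]
By Proposition \ref{prop:local}, every $P^{p, \bullet}$ is acyclic. By Lemma \ref{lem:model}, the restriction $H^q(V, \Omega^p_\cF)\to H^q(V^*, \Omega^p_\cF)$ is bijective for all $p, q$. The same then holds for $\Omega^p_X(\log Y)$, by the five lemma and the exact sequence
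\[
0\to\Omega^{p-1}_\cF\xrightarrow{\ \frac{dw}{w}\wedge\ }\Omega_V^p(\log Y)\to\Omega^p_\cF\to 0 .
\]
The Mayer--Vietoris sequence for $X=M\cup V$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

If $[Y]$ is unitary flat near $Y$, then $H^0(P^{0, \bullet})=0$ by Proposition \ref{prop:local}. The exact sequence in \S 4 gives $H^0(M, \cO_M)=\C$, and Theorem \ref{thm:main} proves the assertion.

This covers the case where $Y$ is disconnected. Indeed, by the Hodge index theorem the classes of any two components are proportional. So $[aY_\nu-bY_{\nu'}]$ is unitary flat on $X$ for some integers $a, b>0$, and $[Y_\nu]$ has a flat metric near $Y_\nu$. By \cite[Corollary 1.2]{KT}, it also covers the case where $Y$ is connected and of infinite type.

A non-compact holomorphically convex manifold has non-constant holomorphic functions, and its coherent cohomology is Hausdorff \cite[Lemma II.1]{P}. It therefore remains to show the following:

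\begin{proposition}\label{prop:convex}
Let $X$ be K\"ahler, and let $Y$ be connected with non-torsion normal bundle $N$. If $Y$ is of finite type, i.e. some Ueda class in $H^1(Y, N^{-n})$ is non-zero, then $M$ is holomorphically convex.
\end{proposition}

For a curve of finite type in a surface, Ueda \cite[Theorem 1]{U} constructed a strictly psh (plurisubharmonic) function on a punctured neighborhood which tends to $+\infty$ along the curve. This settles the case $m=1$. We reduce the case $m\geq 2$ to Ueda's theorem; see \cite{CLPT} for factorization results in the same spirit for compact leaves of foliations.

We use two facts on unitary flat line bundles on a compact K\"ahler manifold $Y$. First, each set $\{L\mid \dim H^1(Y, L)\geq k\}$ is a finite union of torsion translates of subtori \cite{W}. Second, for $k=1$, the subtori of positive dimension have the form $f^*{\rm Pic}^0(C)$, where $f\colon Y\to C$ is a surjection with connected fibers onto a curve of genus $g\geq 1$ \cite[\S 2]{Be2}.

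\begin{lemma}\label{lem:R1}
For any surjection $f\colon Y\to C$ with connected fibers onto a curve of genus $g\geq1$, and any non-torsion $L\in{\rm Pic}^0(C)$, we have $H^0(C, R^1f_*\cO_Y\otimes L)=0$.
\end{lemma}

\begin{proof}
By the Leray spectral sequence, we must show that $\dim H^1(Y, f^*L)=g-1$. For any $L\in{\rm Pic}^0(C)$, this group is conjugate to $H^0(Y, \Omega^1_Y\otimes f^*L^{-1})$. An element $\alpha$ of the latter is closed, so it defines a flat section of $R^1f_*\C\otimes L^{-1}$ over the regular values of $f$. Except for finitely many $L$, there is no non-zero such section. In that case $\alpha$ vanishes on the smooth fibers, and comes from a form on the set of regular values. This form is $L^2$, so it extends to $C$.

Thus $\dim H^1(Y, f^*L)\geq g$ for only finitely many $L$. By \cite{W}, if $L$ is among them, then so are all $L^{1+ek}$, $k\in\mathbb{Z}$, for some $e\geq 1$. Hence they are all torsion.
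\end{proof}

\begin{lemma}\label{lem:extend}
Let $Y$ be a compact K\"ahler hypersurface of a complex manifold, and $f$ as in Lemma \ref{lem:R1}. Assume that $N=f^*L$ with $L\in{\rm Pic}^0(C)$ non-torsion. Then $f$ extends to a proper flat map $\Phi\colon V\to W$ with connected fibers, from a neighborhood of $Y$ onto a non-singular surface $W\supset C$, such that $\Phi^*C=Y$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $Y$ and $\mathcal{A}_k:=f_*(\cO/I^{k+1})$, so that $\mathcal{A}_0=\cO_C$. There are exact sequences
\[
0\to L^{-k-1}\to\mathcal{A}_{k+1}\to\mathcal{A}_k\xrightarrow{\ \beta_k\ }\mathcal{G}_k:=R^1f_*\cO_Y\otimes L^{-k-1}.
\]
We show by induction that $\beta_k=0$. By the inductive hypothesis, a local coordinate of $C$ lifts to a section $x$ of $\mathcal{A}_k$, and for $k\geq1$ a local frame of $L^{-1}$ lifts to a section $w$. Every local section of $\mathcal{A}_k$ has the form $h(x, w)$, with $h$ holomorphic and polynomial of degree at most $k$ in $w$. Comparing local lifts gives
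\[
\beta_k(h(x, w))=h_x(x, 0)\beta_k(x)+h_w(x, 0)\beta_k(w),
\]
where the last term is absent for $k=0$. For $k\geq 1$, the restriction of $\beta_k$ to ${\rm Ker}(\mathcal{A}_k\to\cO_C)$ thus factors through an $\cO_C$-linear map $L^{-1}\to\mathcal{G}_k$. This map is zero by Lemma \ref{lem:R1}. Hence, for every $k$, $\beta_k$ factors through $d\colon\cO_C\to K_C$ and a linear map $K_C\to\mathcal{G}_k$. The latter is zero because $K_C$ is globally generated and $H^0(C, \mathcal{G}_k)=0$.

Let $F$ be any scheme-theoretic fiber of $f$. By Lemma \ref{lem:R1}, $R^1f_*\cO_Y$ has no torsion, so $H^0(F, \cO_F)=\C$. By the above, $F$ is defined by a regular sequence $(x, w)$ of formal functions along $F$. Its normal bundle is thus trivial, and the Douady space has a two-dimensional tangent space at $[F]$. The equations $x=a$, $w=b$ define flat deformations of $F$ over $\C[a, b]/(a, b)^{k}$ for all $k$. Therefore the Douady space is a non-singular surface at $[F]$, and the universal family maps locally biholomorphically to the ambient manifold along $F$.

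The fibers of $f$ embed $C$ in this surface. Over $C$, the universal family maps isomorphically onto $Y$. Over a small neighborhood $W$ of $C$, it therefore maps isomorphically onto a neighborhood $V$ of $Y$. This defines $\Phi$, whose fibers are connected by semicontinuity of $\dim H^0(F, \cO_F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
As $H^1(Y, N^{-n})\neq0$, the two facts above give $f\colon Y\to C$ such that $N$ is the product of an element of $f^*{\rm Pic}^0(C)$ and a torsion bundle. The torsion bundle defines a cyclic \'etale cover of a tubular neighborhood of $Y$, with group $\Gamma$. On this cover, Lemma \ref{lem:extend} applies to the Stein factorization $Y'\to C'$ of the induced map, and gives a surface $W\supset C'$. Non-zero Ueda classes stay non-zero on a finite \'etale cover, so $Y'$ is of finite type. Hence so is $C'\subset W$.

By its construction, $\Phi$ may be taken $\Gamma$-equivariant. We obtain a proper map $\phi\colon V\to W/\Gamma$ on a neighborhood $V$ of $Y$, with connected fibers of dimension $m-1$. Ueda's function, summed over $\Gamma$, gives a continuous strictly psh function $\vp$ on $(W\setminus C')/\Gamma$ after shrinking $W$. For large $c$, the function $\psi:=\max\{\vp\circ\phi, c\}$ extends by the constant $c$ to a psh exhaustion of $M$. It is constant on each connected compact analytic subset $Z\subset M$. If this constant exceeds $c$, then $Z$ lies in a fiber of $\phi$, since $\vp$ is strictly psh.

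Let $F\subset\{\psi>c\}$ be a general fiber of $\phi$. By the last observation, the cycles near $F$ in the Barlet space of $X$ are exactly the nearby fibers. As $X$ is K\"ahler, the irreducible component containing $F$ is compact \cite{F}. Its normalization is a compact surface $\Sigma$, parametrizing connected cycles $Z_s$ of the same volume as $F$. Let $\mathcal{Z}\subset \Sigma\times X$ be the incidence variety. The projection $\mathcal{Z}\to X$ is bimeromorphic, since a general point of $\{\psi>c\}$ lies on just one cycle.

The cycles meeting $Y$ form a proper analytic subset $\Sigma_Y$. Each of them is a limit of cycles in $M$, on which $\psi$ is constant, and hence is contained in $Y$. So $M$ and $\Sigma\setminus \Sigma_Y$ have the same preimage $\mathcal{Z}^\circ$ in $\mathcal{Z}$, and $\psi$ descends to a continuous exhaustion of $\Sigma\setminus \Sigma_Y$.

Where this exhaustion exceeds $c$, the map $s\mapsto\phi(Z_s)$ is a holomorphic map of normal surfaces. It has finite fibers and is generically injective, so it is an open embedding. The exhaustion is thus strictly psh outside a compact set, and $\Sigma\setminus \Sigma_Y$ is holomorphically convex \cite{N}. Hence so is $\mathcal{Z}^\circ$. As $\mathcal{Z}^\circ\to M$ is a proper modification of a manifold, $M$ is holomorphically convex.
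\end{proof}

\section{Proof of Theorem \ref{thm:singular}}

Set $M:=X\setminus|D|$. Near $|D|$ there are defining functions $w$ of $D$ which differ by constants in ${\rm U}(1)$. After rescaling, we may assume that $V:=\{|w|<1\}$ is a small neighborhood with the homotopy type of $|D|$, and that $|w|\colon V^*:=V\setminus|D|\to(0, 1)$ is a proper submersion. Then the level sets $H_r:=\{|w|=r\}$ are connected, and $\pi_1(H_r)=\pi_1(V^*)$ surjects onto $\pi_1(|D|)$. Let $\cF$ be the foliation $dw=0$ on $V^*$.

Take a disc $\gamma\colon\{|x|<r_0\}\to V$, transversal to $|D|$ at a non-singular point, with $w\circ\gamma=x^a$. Let $\theta_j$ be the periods of $\eta:=d\arg w$ along finitely many generators of $\pi_1(V^*)$, and put $\sigma_j:=e^{\sqrt{-1}\theta_j/a}$. Then, for some $c>0$,
\begin{equation}\label{eq:sigma}
\max_j|\sigma_j^n-1|\geq c\,d(1, \rho^n)\qquad(n\in\mathbb{Z}).
\end{equation}

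\begin{lemma}\label{lem:leafwise}
Let $u_i\in C^\infty(V^*)$ satisfy $\delbar u_i\to 0$ in the $C^\infty$ topology, and let $0<s<r_0$. \\
$(i)$ $u_i(\gamma(\sigma_jx))-u_i(\gamma(x))\to0$ uniformly on $\{|x|=s\}$. \\
$(ii)$ If $u_i\circ\gamma\to 0$ uniformly on $\{|x|=s\}$, then $u_i\to0$ uniformly on $H_{s^a}$. \\
In particular, every holomorphic function on $V^*$ is constant.
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler form and $0\leq\tau\in C_0^\infty((0, 1))$. The form $\Theta:=\tau(|w|)\sqrt{-1}dw\wedge d\overline w\wedge\omega^{m-1}$ is closed, so $\int du_i\wedge d\overline u_i\wedge\Theta=0$. This says that the restrictions of $\del u_i$ and $\delbar u_i$ to the leaves have the same weighted $L^2$ norm. In a chart $(\zeta, w)$, we conclude that $\del u_i/\del\zeta^b\to0$ in $L^2_{\rm loc}$. Since $\delbar(\del u_i/\del\zeta^b)\to 0$ in $C^\infty$, the convergence holds in $C^\infty$. Thus the derivatives of $u_i$ along $\cF$ tend to zero locally uniformly.

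Choose a vector field $\xi$ on $H_{s^a}$ with $\eta(\xi)=1$. Its flow $\phi_t$ preserves $\eta$. If $\ell$ is a path in $H_{s^a}$ with $\int_\ell\eta=0$, then $t\mapsto\phi_{-\int_0^t\ell^*\eta}(\ell(t))$ is a path in a leaf with the same end points, and its length is bounded in terms of that of $\ell$. Such paths $\ell$, of bounded length, join $\gamma(x)$ to $\gamma(\sigma_jx)$: follow a loop with period $-\theta_j$ and then an arc of the circle. They also join each point of $H_{s^a}$ to some point of the circle. This proves $(i)$ and $(ii)$.

For the last assertion, apply $(i)$ and $(ii)$ to a constant sequence, noting that the $\sigma_j$ generate an infinite group.
\end{proof}

By the open mapping theorem, $H^1(M, \cO_M)$ is therefore Hausdorff if and only if the following holds:
\begin{equation}\label{eq:closed}
\text{if $\delbar u_i\to 0$ on $M$, then $u_i-c_i\to 0$ for some constants $c_i$.}
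\end{equation}

First assume that $d(1, \rho^n)>\ve\delta^n$ for all $n\geq1$, with $\delta<1$, and let $\delbar u_i\to0$. On the punctured disc $\delbar$ is surjective, hence open. So there are holomorphic functions $g_i=\sum_{n\in\mathbb{Z}}c_{i, n}x^n$ with $u_i\circ\gamma-g_i\to 0$. By Lemma \ref{lem:leafwise} $(i)$, (\ref{eq:sigma}) and Cauchy's inequality,
\[
|c_{i, n}|\leq\ve_i(t)\,\delta^{-|n|}t^{-n}\qquad(n\neq 0,\ 0<t<r_0),
\]
where $\ve_i(t)\to0$ for each $t$. For $s<\delta r_0/2$, take $t=2s/\delta$ when $n>0$ and $t=\delta s/2$ when $n<0$. We get $g_i-c_{i, 0}\to 0$ uniformly on $\{|x|=s\}$. By Lemma \ref{lem:leafwise} $(ii)$, $u_i-c_{i, 0}\to0$ uniformly on $H_r$ for every small $r$. The K\"ahler Laplacian of $u_i$ tends to zero. The maximum principle on $X\setminus\{|w|<r\}$ and elliptic regularity now give (\ref{eq:closed}).

Next assume that $d(1, \rho^n)^{1/n}\to0$ along a sequence of integers $n$. Fix a finite dimensional space of closed real $1$-forms representing $H^1(V, \mathbb{R})$. For large $n$ in the sequence, it contains a form $\alpha_n=O(d(1, \rho^n))$ such that $w^{-n}\exp(\sqrt{-1}\int\alpha_n)$ is single-valued. Take $\chi\in C_0^\infty(V)$ equal to $1$ on $\{|w|\leq 1/2\}$, and put
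\[
u_n:=\chi\cdot(4w)^{-n}\exp\Bigl(\sqrt{-1}\int\alpha_n\Bigr).
\]
Then $\delbar u_n\to0$ on $M$ along the sequence. But $u_n=0$ outside $V$ and $|u_n|=1$ on $H_{1/4}$, so (\ref{eq:closed}) fails. Lemma \ref{lem:frechet} $(i)$ completes the proof. \qed

\section{Examples}

\subsection{Ruled manifolds}

\begin{example}\label{eg:product}
Let $Y$ be the section of $X={\bf P}(\mathbb{I}_Y\oplus N)$ with normal bundle $N$. Then $[Y]$ is unitary flat near $Y$. If $Y$ is a curve of genus at least two and $N$ is non-torsion, then $H^1(M, \cO_M)$ is always infinite dimensional, and it is Hausdorff exactly under (\ref{eq:koike}).

Next let $Y=E\times C$, where $E$ is an elliptic curve and $C$ has genus $g\geq2$. Let $N=L_1\boxtimes L_2$ with both factors non-torsion, where $L_2$ satisfies (\ref{eq:koike}) and $L_1$ does not. Then $N$ satisfies (\ref{eq:koike}) and all $H^q(Y, N^n)$, $n\geq1$, vanish. So $H^1(M, \cO_M)$ is finite dimensional. However, $r_2(\mathbb{I}_E\boxtimes L_2^n)=g-1>0=r_2(N^n)$. Thus $({\rm C})_2$ fails and $H^2(M, \cO_M)$ is of non-Hausdorff type.
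\end{example}

\begin{example}\label{eg:torsion}
This example is modeled on the toroidal groups of \cite{Ka}. Let $\Lambda\subset\C^2$ be a lattice and $\xi\neq0$ an antilinear form on $\C^2$. Let $X$ be the quotient of $\C^2\times\mathbb{P}^1$ by the maps $(z, t)\mapsto(z+\lambda, t+\xi(\lambda))$, $\lambda\in\Lambda$. It is K\"ahler. The hypersurface $Y=\{t=\infty\}$ has trivial normal bundle, so $({\rm C})_1$ holds.

Let $\gamma\neq0$ run over the real linear maps $\C^2\to\sqrt{-1}\mathbb{R}$ such that $e^\gamma$ is $\Lambda$-periodic. Choose $c_\gamma=O(|\gamma|)$ minimizing $\ve_\gamma:=|\gamma^{0, 1}-c_\gamma\xi|$. The lines $\C\gamma^{0, 1}$ are dense among all lines. So for $\xi$ in a residual set, all $\ve_\gamma$ are positive and $\ve_{\gamma_i}\leq e^{-i|\gamma_i|}$ for some sequence $\gamma_i$.

For such $\xi$, Fourier expansion on the tori $\{t-\xi(z)={\rm const}\}$ gives $H^0(M, \cO_M)=\C$. The functions $u_i:=\exp(\gamma_i(z)+c_{\gamma_i}(t-\xi(z)))$ satisfy $\delbar u_i\to0$, but restrict to non-trivial characters on $\{t=\xi(z)\}$. So (\ref{eq:closed}) fails, and $H^1(M, \cO_M)$ is not Hausdorff.
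\end{example}

\subsection{Anticanonical cycles of rational curves}

\begin{lemma}\label{lem:duality}
Let $D$ be a curve in a compact surface $X$, $E$ a holomorphic vector bundle on $X$, and $E':=K_X\otimes E^*$. Let $r\colon H^1(X, E)\to H^1(X\setminus D, E)_{\sep}$ be the restriction. \\
$(i)$ If $E'$ has no non-zero germ of a holomorphic section along $D$, then $r$ is surjective. \\
$(ii)$ If $r$ is injective, then each class in $H^1(X, E')$ vanishes on a neighborhood of $D$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, each continuous functional on the target of $r$ is given by a $\delbar$-closed $E'$-valued $(0, 1)$-current $T$ with compact support in $X\setminus D$. Under Serre duality, the transpose of $r$ sends it to $[T]\in H^1(X, E')$. If $r$ is injective, its transpose is surjective, which gives $(ii)$.

In $(i)$, suppose that $T=\delbar T'$ on $X$. Then $T'$ is holomorphic near $D$, hence zero near $D$, and the functional vanishes. So the finite dimensional image of $r$ is dense, and $r$ is surjective.
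\end{proof}

By \cite[Theorem 1.3]{CFSTZ}, the compact K\"ahler surfaces with $K_X^{-1}$ semi-positive but not semi-ample fall into three classes. Two of them are covered by \cite{Ko}. The third consists exactly of the surfaces in the next statement.

\begin{corollary}\label{cor:cycle}
Let $X$ be a rational surface and $D\in|K_X^{-1}|$ a reduced cycle of rational curves. Assume that $[D]|_D=e^{2\pi\sqrt{-1}\theta}\in\C^*\cong{\rm Pic}^0(D)$ with $\theta\in\mathbb{R}\setminus\mathbb{Q}$. Then $H^1(X\setminus D, \cO)=0$ if $\inf_{n\geq 1}{\rm dist}(n\theta, \mathbb{Z})^{1/n}>0$, and this group is of non-Hausdorff type otherwise.
\end{corollary}

\begin{proof}
It suffices to show that $[D]$ is unitary flat near $D$. Indeed, Theorem \ref{thm:singular} then applies, and $H^1(X\setminus D, \cO)_{\sep}=0$ by Lemmata \ref{lem:leafwise} and \ref{lem:duality} $(i)$. We deduce flatness from semi-positivity by Brunella's argument \cite{Br}.

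Let $\psi:=-\log|s|^2$, where $s$ is the canonical section and the metric is semi-positive. Put $\alpha:=\sqrt{-1}\del\delbar\psi$ and $\beta:=\sqrt{-1}\del\psi\wedge\delbar\psi$. The function $\log(1+e^\psi)$ also defines a semi-positive metric on $[D]$. Since $(D^2)=0$, its curvature has square zero, which gives $\alpha\wedge\beta=0$. Near $D$ we have $|d\psi|^2\geq ce^{\psi/2}$ with $c>0$. Hence $\alpha=g\beta$ there, with $0\leq g=O(e^{-\psi/2})$. It follows that $d\beta=0$ and $dg\wedge\beta=0$.

Suppose that $g$ is non-constant on a level set of $\psi$ near $D$; these level sets are connected. A regular fiber of $g$ on it is then a compact complex curve $Z$, disjoint from $D$, with $(Z^2)=0$. By the Hodge index theorem, positive multiples of $Z$ and $D$ are linearly equivalent. This contradicts $\theta\notin\mathbb{Q}$.

So $g=g(\psi)$. If $\chi'(t)=\exp\int_t^\infty g$, then $\chi(\psi)=\psi+O(1)$ is pluriharmonic. It defines a flat metric on $[D]$ near $D$.
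\end{proof}

\subsection{The blow-up at nine points and Takayama's question}

We use the family of \cite[Example 1.2]{Ko}. Fix a smooth cubic $C\subset\mathbb{P}^2$, a basis of $\pi_1(C)$, and points $p_1, \dots, p_8\in C$. For $\theta\in\mathbb{R}$, let $X_\theta$ be obtained by blowing up these points and then a ninth point of the cubic. The ninth point is chosen so that the normal bundle of the strict transform $Y_\theta$ has monodromy $(1, e^{2\pi\sqrt{-1}\theta})$. Put $M_\theta:=X_\theta\setminus Y_\theta$. An irrational $\theta$ is {\it asymptotically positive} if (\ref{eq:koike}) holds, and {\it asymptotically zero} otherwise.

Takayama asked whether
\begin{equation}\label{eq:hodge}
\dim H^r(M_\theta, \C)=\sum_{p+q=r}\dim H^q(M_\theta, \Omega^p)
\end{equation}
holds in the first case, and whether it holds with $H^q(M_\theta, \Omega^p)_{\sep}$ in the second \cite[Question 7.4]{Ko}. The first part was proved in \cite[Proposition 7.5]{Ko} for sufficiently general configurations.

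\begin{proposition}\label{prop:takayama}
$(i)$ If $\theta$ is asymptotically positive, then $(\ref{eq:hodge})$ holds for all $r$ and all configurations. \\
$(ii)$ Assume that $C$ is not isogenous to the elliptic curve with $j=0$, and that $p_1, \dots, p_8$ are very general. Then there is a residual subset of $\mathbb{R}$, consisting of asymptotically zero numbers $\theta$, on which
\[
\sum_{p+q=2}\dim H^q(M_\theta, \Omega^p)_{\sep}\leq 10<11=\dim H^2(M_\theta, \C).
\]
\end{proposition}

\begin{proof}
Assertion $(i)$ follows from Corollary \ref{cor:CY} and the degeneration of the logarithmic Hodge to de Rham spectral sequence \cite{D}.

For $(ii)$ we use a Baire category argument with Halphen fibrations, an idea due to Filip--Tosatti \cite{FT}. Fix a non-zero holomorphic $1$-form $dz$ on $C$. We say that $dz$ {\it extends} if it is the pull-back to $Y_\theta$ of a holomorphic $1$-form defined near $Y_\theta$.

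We first show that $dz$ does not extend when $\theta$ is rational. In this case a multiple of $Y_\theta$ is a fiber of an elliptic fibration $f\colon X_\theta\to\mathbb{P}^1$ (see \cite[\S 2.2]{FT}). There is no $(-2)$-curve on $X_\theta$. Otherwise, subtracting a multiple of $Y_\theta$ from it, we would get a non-zero class on the eight-point blow-up whose restriction to $C$ is torsion. This does not happen for very general $p_i$. So all fibers of $f$ are irreducible.

Suppose that $dz$ extends. The meromorphic $2$-form with divisor $-Y_\theta$ converts the extension into a holomorphic vector field, which projects to a non-zero vector field on a disc in $\mathbb{P}^1$. Hence the $j$-invariant of the fibers is constant, and there is no nodal fiber. As the Euler number of $X_\theta$ is $12$, there is a cuspidal fiber, so $j\equiv0$. But the value of $j$ at $f(Y_\theta)$ is that of an \'etale cover of $C$, a contradiction.

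Fix a Hermitian metric on the total space of the holomorphic family obtained by moving the ninth point. Let $A_k$ be the set of $\theta$ for which $dz$ has an extension to the $1/k$-neighborhood of $Y_\theta$ bounded by $k$. By Montel's theorem $A_k$ is closed, and it contains no rational number. So the complement of $\mathbb{Q}\cup\bigcup_kA_k$ is residual. Take $\theta$ in this complement, and drop it from the notation.

Let $E:=\Omega^1_X(\log Y)$. The residue sequence gives $\dim H^1(X, E)=10$, and so $\dim H^2(M, \C)=11$ by \cite{D}. We have $E'=E\otimes[-Y]={\rm Ker}(\Omega^1_X\to\Omega^1_Y)$. Since $E|_Y$ is an extension of $\cO_Y$ by $\cO_Y$ and the normal bundle is non-torsion, $E'$ has no non-zero germ of a section along $Y$. Since $dz$ does not extend, its image under the connecting map $H^0(Y, \Omega^1_Y)\to H^1(X, E')$ vanishes on no neighborhood of $Y$.

By Lemma \ref{lem:duality}, the map $H^1(X, E)\to H^1(M, \Omega^1)_{\sep}$ is surjective and not injective. Thus $\dim H^1(M, \Omega^1)_{\sep}\leq9$, and $\theta$ is asymptotically zero by Corollary \ref{cor:CY}. Finally, $H^0(M, \Omega^2)\cong H^0(M, \cO_M)=\C$ by \S 5, and $H^2(M, \cO_M)=0$ because $M$ is a connected non-compact surface.
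\end{proof}

\end{document}
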